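\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\breve{\mathbb{Q}}_p}\newcommand{\Zb}{\breve{\mathbb{Z}}_p}
\newcommand{\bV}{\mathbb{V}}\newcommand{\bX}{\mathbb{X}}\newcommand{\bD}{\mathbb{D}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cZ}{\mathcal{Z}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cR}{\mathcal{R}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}\newcommand{\fm}{\mathfrak{m}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fb}{\mathfrak{b}}\newcommand{\fc}{\mathfrak{c}}
\newcommand{\brL}{\breve L}\newcommand{\brV}{\breve V}\newcommand{\brD}{\breve D}
\newcommand{\brLa}{\breve\Lambda}\newcommand{\tL}{\widetilde L}\newcommand{\hW}{\widehat W}
\newcommand{\Mloc}{\mathbb{M}^{\mathrm{loc}}}\newcommand{\red}{\mathrm{red}}
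\newcommand{\ul}{\underline}
\DeclareMathOperator{\GSpin}{GSpin}\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Adm}{Adm}\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\KS}{KS}\DeclareMathOperator{\RZ}{RZ}
\DeclareMathOperator{\Fl}{Fl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Special cycles and the basic locus]{Reduced special cycles and the basic locus of GSpin Shimura varieties with parahoric level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the basic Rapoport--Zink space of a spinor similitude group at an odd prime and any parahoric level. Its reduced locus is covered by special cycles indexed by vertex lattices. We prove that these cycles and their intersections are themselves reduced, and identify them with closed Deligne--Lusztig varieties. This strengthens a theorem of He--Zhou on vertex stabilizer level and a theorem of Li--Zhu on self-dual level. We also show that in every fully Hodge--Newton decomposable Rapoport--Zink space of Hodge type, the closed Bruhat--Tits strata are closed Deligne--Lusztig varieties before perfection.
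\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the scheme structure of the basic locus in Shimura varieties for spinor similitude groups, at an odd prime $p$ and an arbitrary parahoric level. By Rapoport--Zink uniformization this is a question about a formal scheme $\cN$. We show that the irreducible components of $\cN_\red$ are cut out scheme-theoretically by special endomorphisms, and that they are closed Deligne--Lusztig varieties.

Descriptions of this kind go back to work on unitary groups by Vollaard and Wedhorn \cite{VW}. For spinor similitudes, Howard--Pappas \cite{HP} treated self-dual lattices, Oki \cite{Ok} almost self-dual lattices, and He--Zhou \cite{HZ} the stabilizer of any one vertex lattice. The theorem of He--Zhou identifies the \emph{reduced schemes underlying} certain special cycles. Intersection theory needs the cycles themselves. Li--Zhu \cite{LZ} proved that they are reduced at self-dual level, where they are smooth. In general they are singular, and the tangent space computation of \cite{HZ} concerns only their special fibers, over the smooth locus of $\cN$.

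For unitary groups, where there is a moduli description, He--Luo--Shi \cite{HLS} proved the reducedness of singular strata at a ramified prime, and Muller \cite{Mu} treated all parahoric levels at an inert prime. For general groups, G\"ortz--He--Nie \cite{GHN1} showed that in the fully Hodge--Newton decomposable case the basic locus is a union of Deligne--Lusztig varieties after perfection.

\subsection{Main results}
Let $p$ be odd, let $V$ be a quadratic space over $\Q_p$ of dimension $n\ge3$, and let $G=\GSpin(V)$. A lattice $L$ is a \emph{vertex lattice of type $h$} if $pL^\vee\subset L\subset L^\vee$ and $L^\vee/L$ has length $h$. Every parahoric of $G$ is attached to a sequence of vertex lattices
\[
L_0\subset\dots\subset L_{r-1}\quad\text{of types}\quad h_0\ge\dots\ge h_{r-1}.
\]
After repeating a lattice if necessary, we assume $p\nmid r$. Put $e=2r$ and $\varpi=p^{1/e}$. Let $k=\overline{\mathbb F}_p$ and $\Zb=W(k)$; a breve denotes extension of scalars to $\Zb$.

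Let $\cN=\bigsqcup_{\ell\in\Z}\cN^{(\ell)}$ be the basic Rapoport--Zink space of this level. It comes with a Frobenius $\Phi$ on $\brV$, and we put $\bV=\brV^\Phi$. A $k$-point of $\cN$ gives vertex lattices $M_0\subset\dots\subset M_{r-1}$ in $\brV$, of types $h_j$, such that each $(M_j+\Phi M_j)/M_j$ has length at most one. Let $\Lambda\subset\bV$ be a vertex lattice. The sequences of this kind in which every $M_j$ contains or is contained in $\brLa$ form a closed Deligne--Lusztig variety $X_\Lambda$ for the group $\SO(\Lambda/p\Lambda^\vee)\times\SO(\Lambda^\vee/\Lambda)$; see \S\ref{ss:X}. It is connected unless some $h_j$ is $0$ or $n$.

\subsubsection{Special cycles}
The elements of $\varpi^j\bV$ are quasi-endomorphisms of the framing object. For a lattice $\mathbb L\subset\bV$, let $\cZ_j(\mathbb L)\subset\cN$ be the closed formal subscheme where all elements of $\varpi^j\mathbb L$ lift to endomorphisms. An \emph{index} of a vertex lattice $\Lambda\subset\bV$ of type $t$ is an integer $0\le i\le r$ with $h_{i-1}\ge t\ge h_i$, where $h_{-1}=n$ and $h_r=0$. Choose an index and put
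\[
\cN(\Lambda)=\cZ_i(\Lambda)\cap\cZ_{e-i}(\Lambda^\vee),\qquad \cN^{(\ell)}(\Lambda)=\cN(\Lambda)\cap\cN^{(\ell)}.
\]
Thus $\cN(\Lambda)=\cZ_0(\Lambda)$ if $i=0$, and $\cN(\Lambda)=\cZ_r(\Lambda^\vee)$ if $i=r$. Let $t_{\min}$ and $t_{\max}$ be the extreme types of vertex lattices in $\bV$. With the convention $\max\emptyset=0$, set
\[
d(t)=\max_{h_j<t}\Big(\frac{t+h_j}2-1\Big)+\max_{h_j>t}\Big(n-\frac{t+h_j}2-1\Big)\qquad(0\le j<r).
\]

\begin{theorem}\label{thm:main}
Let $\ell\in\Z$.
\begin{enumerate}
\item For every vertex lattice $\Lambda\subset\bV$ of type $t$, the formal scheme $\cN^{(\ell)}(\Lambda)$ is a reduced $k$-scheme, independent of the index. It is isomorphic to a connected component of $X_\Lambda$, and is projective, irreducible, normal and Cohen--Macaulay of dimension $d(t)$.
\item We have $\cN^{(\ell)}_\red=\bigcup_\Lambda\cN^{(\ell)}(\Lambda)$.
\item Every non-empty scheme-theoretic intersection of finitely many $\cN^{(\ell)}(\Lambda)$ is reduced. It is an irreducible, normal, Cohen--Macaulay closed Deligne--Lusztig variety.
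\item The map $\Lambda\mapsto\cN^{(\ell)}(\Lambda)$ is a bijection from the set of vertex lattices whose type satisfies
\begin{equation}\label{eq:star}
(t>h_{r-1}\text{ or }t=t_{\min})\quad\text{and}\quad(t<h_0\text{ or }t=t_{\max})
\end{equation}
to the set of irreducible components of $\cN^{(\ell)}_\red$.
\end{enumerate}
\end{theorem}

For $r=1$, the cycles $\cZ_0$ and $\cZ_1$ are the cycles $\cZ$ and $\cY$ of \cite{HZ}, and $X_\Lambda$ is the variety called $S_\Lambda$ or $R_\Lambda$ there. So the passage to reduced subschemes in \cite[Theorem 1.2]{HZ} can be omitted.

\begin{corollary}
Suppose that the level is given by one vertex lattice of type $h$. Then $\cZ^{(\ell)}(\Lambda)\cong S_\Lambda$ for $t\ge h$, and $\cY^{(\ell)}(\Lambda^\vee)\cong R_\Lambda$ for $t\le h$. (If $h\in\{0,n\}$, the right side is to be replaced by one of its two components.) All intersections of these cycles are reduced.
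\end{corollary}

\subsubsection{Other groups}
The comparison with Deligne--Lusztig varieties uses nothing about quadratic spaces. In the next theorem $p$ may be $2$. The term ``Rapoport--Zink space of Hodge type'' is made precise in \S\ref{ss:hodge}; it includes a closed embedding into a moduli space of $p$-divisible groups.

\begin{theorem}\label{thm:general}
Let $\cN$ be a basic Rapoport--Zink space of Hodge type, of any parahoric level, for a fully Hodge--Newton decomposable pair $(G,\mu)$. Then each stratum of the weak Bruhat--Tits stratification of $\cN_\red$, and its closure, is isomorphic as a $k$-scheme to the corresponding subvariety of a finite-dimensional flag variety. Every irreducible component of $\cN_\red$ is a connected component of the closure of a generalized Deligne--Lusztig variety, and is normal and Cohen--Macaulay.
\end{theorem}

The first assertion was formulated by G\"ortz--He--Nie as Property $BT_P$ in \cite[\S5]{GHN2}. We do not treat special cycles for $p=2$.

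\subsubsection{Proof strategy and organization of the paper}
In \cite{HP} and \cite{HZ} one maps a stratum to a Deligne--Lusztig variety $X$. We go in the other direction. We construct a $p$-divisible group on $X$ and show that its Kodaira--Spencer map is injective at every point. The singular points are handled by an Euler vector field argument: on a Schubert variety, a torsion $1$-form vanishes at each point.

For reducedness, we bound a special cycle from above by a Schubert variety in the local model. This follows the idea of the strata local models of \cite{HLS}. Without a moduli description two further steps are needed. First, a special endomorphism must have special de Rham realization over a non-reduced base. We deduce this in characteristic $p$ from the Frobenius splitting of the local model. Second, $p$ must vanish on the cycle. This follows from a torus action at some points and from the Clifford relations at the others.

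In \S2 we describe $\cN(k)$ and extend the crucial proposition of \cite{HZ} to chains. The varieties $X_\Lambda$ are studied in \S3, and Theorem \ref{thm:general} is proved in \S4. In \S5 we set up special cycles and their local models. Theorem \ref{thm:main} is proved in \S6.

\section{Affine Deligne--Lusztig varieties and special chains}

\subsection{Relative position of chains}
\subsubsection{}\label{sss:building}
Keep the notation of \S1.1. A \emph{chain} is a sequence $M_0\subset\dots\subset M_{r-1}$ of vertex lattices in $\brV$ of types $h_0,\dots,h_{r-1}$. We extend it, and likewise $L_\bullet$, to an increasing sequence indexed by $\Z$ with
\[
M_j^\vee=M_{e-1-j},\qquad M_{j+e}=p^{-1}M_j.
\]
Any lattice between two vertex lattices is a vertex lattice.

In the Clifford algebra we have $vv'+v'v=(v,v')$, and $G$ acts on $V$ by $g\bullet v=gvg^{-1}$. Let $\eta$ be the spinor similitude, so that $\kappa=\operatorname{ord}_p\circ\eta$ is the Kottwitz map. Our parahoric $\cG$ has $K=\cG(\Zb)$ equal to the stabilizer of $\brL_\bullet$ in $\ker\kappa$. Put $\mu(z)=zx_1x_2+x_2x_1$, where $x_1,x_2\in\brV$ are isotropic and $(x_1,x_2)=1$.

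Vertex lattices in $\brV$ are points of the building of $\SO(\brV)$. We use two facts which can be read off from the description of the alcove in \cite[\S3.2]{HZ}. A totally ordered set of vertex lattices lies in a closed alcove. Two vertex lattices in a closed alcove are comparable, unless both have type $0$ or both have type $n$.

\subsubsection{}
Two chains $M_\bullet,M'_\bullet$ are \emph{close} if $(M_j+M'_j)/M_j$ has length at most one for $0\le j<r$, with equality when $h_j\in\{0,n\}$. Since $M_j$ and $M_j'$ have the same volume, this relation is symmetric, and the inequality then holds for all $j\in\Z$.

\begin{proposition}\label{prop:adm}
An element $g\in G(\Qb)$ lies in $K\Adm(\mu)K$ if and only if $\kappa(g)=1$ and $g\bullet\brL_\bullet$ is close to $\brL_\bullet$.
\end{proposition}
\begin{proof}
Let $r=1$. If $h_0\in\{0,n\}$, this is the Cartan decomposition. Otherwise, \cite[Proposition 3.6]{HZ} says that $M_0$ is close to $\brL_0$ exactly when $M_0=g_1w\bullet\brL_0$ with $w$ admissible and $g_1\bullet\brL_0=\brL_0$. Such a $g_1$ is an element of $K$ times an element of length zero. It therefore normalizes $K\Adm(\mu)K$, and the assertion follows. For general $r$, apply the theorem of Haines--He that $K\Adm(\mu)K=\bigcap_jK_j\Adm(\mu)K_j$ when $K$ is the intersection of parahorics $K_j$ containing a common Iwahori \cite[Theorems 1.5 and 7.1]{HH}.
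\end{proof}

\subsection{Special chains}
Let $b\in G(\Qb)$ represent the basic class in $B(G,\mu)$, and let $\Phi=b\sigma$ act on $\brV$. The space $\bV=\brV^\Phi$ has the same dimension and determinant as $V$, but is not isometric to it \cite[Proposition 4.1]{HZ}. In particular the types of its vertex lattices have the parity of the $h_j$.

A chain $M_\bullet$ is \emph{special} if it is close to $\Phi M_\bullet$. By Proposition \ref{prop:adm}, the set
\[
X(\mu,b)_K=\{gK: g^{-1}b\sigma(g)\in K\Adm(\mu)K\}
\]
consists of the cosets for which $g\bullet\brL_\bullet$ is special.

\begin{lemma}\label{lem:nonsplit}
If $h_{r-1}=0$, then for every vertex lattice $\Lambda\subset\bV$ the space $\Lambda^\vee/\Lambda$ is non-zero and non-split. Hence $\Phi$ exchanges its two families of Lagrangians over $k$. If $h_0=n$, the same holds for $\Lambda/p\Lambda^\vee$.
\end{lemma}
\begin{proof}
Self-dual lattices are classified by rank and determinant. So if $V$ contains one, then $\bV$ does not, and $\Lambda^\vee/\Lambda$ has no rational Lagrangian. For the last assertion multiply the forms by $p$.
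\end{proof}

\subsection{The crucial proposition}
A chain is \emph{adjacent} to a vertex lattice $\Lambda\subset\bV$ if each of $M_0,\dots,M_{r-1}$ is comparable with $\brLa$. For any index $i$ of $\Lambda$ this means that
\begin{equation}\label{eq:adj}
M_{i-1}\subset\brLa\subset M_i,\quad\text{or equivalently}\quad M_{e-i-1}\subset\brLa^\vee\subset M_{e-i}.
\end{equation}
For $r=1$ the following is contained in \cite[Proposition 4.8]{HZ}.

\begin{proposition}\label{prop:crucial}
Every special chain is adjacent to some vertex lattice in $\bV$.
\end{proposition}
\begin{proof}
Let $M_j^+=\sum_{a\ge0}\Phi^aM_j$, the smallest $\Phi$-stable lattice containing $M_j$. Suppose that $M_j^+\not\subset M_{j+1}$, and take $a\ge1$ minimal with $\Phi^aM_j\not\subset M_{j+1}$. Then $\Phi^aM_j\subset\Phi M_{j+1}$, so the length condition gives
\[
M_{j+1}+\Phi M_{j+1}=M_{j+1}+\Phi^aM_j.
\]
Hence $M_{j+1}+M_j^+$ is $\Phi$-stable and equals $M_{j+1}^+$. If this happened for all $j$, we would get $M_0^+=M_0+M_{-e}^+=M_0+pM_0^+$. Then $M_0^+=M_0\subset M_1$, a contradiction.

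So for some $i$ there is a $\Phi$-stable lattice $N$ with $M_{i-1}\subset N\subset M_i$. After scaling and dualizing we may assume $0\le i\le r$. If $0<i<r$, take $\brLa=N$. If $i=0$, take $\brLa=N+pN^\vee$. If $i=r$, take $\brLa=N\cap N^\vee$.
\end{proof}

\section{Deligne--Lusztig varieties}

\subsection{Schubert singularities}
In this subsection $p$ is arbitrary. A $k$-scheme of finite type has \emph{Schubert singularities} if, Zariski locally, it is \'etale over a reduced closed subscheme of a partial flag variety which is stable under a Borel subgroup. Such subschemes are Frobenius split, and the irreducible ones are normal and Cohen--Macaulay \cite[Chapters 2 and 3]{BK}. The next lemma is a form of the local model diagram of \cite[\S5.2]{GY}.

\begin{lemma}\label{lem:etale}
Let $H$ be a connected reductive group over $k$ with a Frobenius endomorphism $\Phi$. Let $\Phi:\cF\to\cF'$ be a map of partial flag varieties of $H$ with $\Phi(hz)=\Phi(h)\Phi(z)$. Let $Z\subset\cF\times\cF'$ be closed and $H$-stable. Consider the reduced subschemes
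\[
X=\{z:(z,\Phi z)\in Z\},\qquad\Sigma_x=\{z:(z,\Phi x)\in Z\}
\]
of $\cF$, where $x\in X(k)$. Then a neighborhood of $x$ in $X$ is \'etale over $\Sigma_x$. In particular $X$ has Schubert singularities.
\end{lemma}
\begin{proof}
Near $x$ choose a morphism $s$ to $H$ with $s(z)x=z$ and $s(x)=1$. The map $z\mapsto\Phi(s(z))^{-1}z$ has the identity as differential at $x$, so it is \'etale near $x$. Since $\Phi z=\Phi(s(z))\Phi x$, the inverse image of $\Sigma_x$ is $X$ there.
\end{proof}

\begin{lemma}\label{lem:torsion}
Let $X=\Spec R$ have Schubert singularities, and let $R^\infty$ be the perfection of $R$.
\begin{enumerate}
\item If $c\in R^\infty$ and $ac\in R$ for a non-zero-divisor $a\in R$, then $c\in R$.
\item If $\omega\in\Omega_{R/k}\otimes_RR^\infty$ vanishes at all smooth closed points, then it vanishes at all closed points.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $X$ is \'etale over a reduced Borel-stable subscheme $\Sigma$ of a flag variety of an adjoint group. Then each $R\to R^{1/p^m}$ has an $R$-linear retraction. Applying it to $ac$ gives (1). It also shows that every ideal of a local ring of $X$ is contracted from the perfection.

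For (2), fix a closed point $x$ with maximal ideal $\fm$. Some maximal torus $T$ preserves $\Sigma$ and fixes the image of $x$. Then $\Lie T$ acts on $R$ by derivations preserving $\fm$. Its weights on $\fm/\fm^2$ are differentials of roots. They are non-zero, because every root belongs to a basis of $X^*(T)$. So a general $\partial\in\Lie T$ acts invertibly on $\fm/\fm^2$.

Let $x_1,\dots,x_N$ be minimal generators of $\fm$ in the local ring. Then so are $\partial x_1,\dots,\partial x_N$. Write $\omega=\sum f_a\,dx_a$ near $x$. The function $\sum f_a\,\partial x_a$ vanishes on a dense set of points, hence is zero. If $f_1(x)\ne0$, say, then $\partial x_1$ lies in the ideal generated by the other $\partial x_a$ in the perfection of the local ring. It then does so in the local ring itself, contradicting minimality.
\end{proof}

\subsection{The varieties $X_\Xi$}\label{ss:X}
Let $\Xi=\{\Lambda_0\subsetneq\dots\subsetneq\Lambda_c\}$ be a non-empty set of vertex lattices in $\bV$, and put
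\[
H_\Xi=\SO(\brLa_0/p\brLa_0^\vee)\times\prod_{a=1}^c\GL(\brLa_a/\brLa_{a-1})\times\SO(\brLa_c^\vee/\brLa_c).
\]
A chain adjacent to all members of $\Xi$ amounts to a flag in each of these spaces, isotropic in the first and last. Indeed, a lattice $M_j$ with $0\le j<r$ gives the subspace $pM_j^\vee/p\brLa_0^\vee$, $M_j/\brLa_{a-1}$ or $M_j/\brLa_c$, according to its type. So these chains are the $k$-points of a smooth scheme $\cF_\Xi$ whose connected components are partial flag varieties of $H_\Xi$. It is connected unless Lagrangians occur.

Let $X_\Xi\subset\cF_\Xi$ be the reduced closed subscheme of special chains, and put $X_\Lambda=X_{\{\Lambda\}}$. For $M'_\bullet\in\cF_\Xi(k)$, let $\Sigma(M'_\bullet)\subset\cF_\Xi$ be the reduced closed subscheme of chains close to $M'_\bullet$.

\begin{proposition}\label{prop:DL}
Each $\Sigma(M'_\bullet)$ is a Schubert variety. For each connected component $\cF$ of $\cF_\Xi$, the scheme $X_\Xi\cap\cF$ is irreducible, normal and Cohen--Macaulay. Its dimension is that of $\Sigma(\Phi M_\bullet)$, for any of its points $M_\bullet$. If $\Xi=\{\Lambda\}$ with $\Lambda$ of type $t$, this dimension is $d(t)$.
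\end{proposition}
\begin{proof}
Everything is a product, so we consider one of the spaces $\Omega$. Let $F_1\subset\dots\subset F_m$ be the non-zero proper subspaces given by $M'_\bullet$. We may assume $m\ge1$. Write $\Sigma$ for the factor of $\Sigma(M'_\bullet)$, and $\Sigma_j$ for the analogous variety attached to $F_j$ alone.

The variety $\Sigma_j$ is the image of the variety of pairs consisting of a hyperplane $F'\subset F_j$ and a line $kv'$ in $\Omega/F'$. In the orthogonal case the line must be an isotropic line of $F'^\perp/F'$, different from $F_j/F'$ if $F_j$ is Lagrangian. So $\Sigma_j$ is irreducible. In the orthogonal case it has dimension $\dim\Omega-\dim F_j-1$, and $(v',F_j)\ne0$ at a general point. In both cases a general point is $sF_j$ for a reflection $s$ in $\mathrm O(\Omega)$, respectively $\GL(\Omega)$. Namely, write $F_j=F'+kv$ and let $s$ fix $F'$ and exchange $v$ with $v'$.

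Let $\Sigma'\subset\Sigma$ be the closure of the set of flags $sF_\bullet$ with $s$ a reflection. It is irreducible and stable under the stabilizer of $F_\bullet$, so it is a Schubert variety. We have just seen that it maps onto each $\Sigma_j$. By Deodhar's criterion \cite[Proposition 3.3]{HH}, a Schubert variety is the intersection of the inverse images of these projections. Hence $\Sigma'=\Sigma$.

In the orthogonal case a general flag in $\Sigma$ is determined by its first member $F'+kv'$, since its $j$-th member must be $(F_j\cap v'^\perp)+kv'$. So $\dim\Sigma=\dim\Omega-\dim F_1-1$. For $\Xi=\{\Lambda\}$ the two factors contribute the two terms of $d(t)$.

By Lemma \ref{lem:nonsplit}, $\Sigma(\Phi z)\subset\cF$ for $z\in\cF$. So the close pairs form a non-empty irreducible closed subset $Z\subset\cF\times\Phi\cF$. Lemma \ref{lem:etale} now gives all the assertions except the irreducibility of $X_\Xi\cap\cF$.

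The inverse image of this scheme in the variety of Borel subgroups is the closure of a classical Deligne--Lusztig variety $X(w)$. Here $w$ is the generic relative position on the inverse image of $Z$. By \cite[Theorem 2]{BR}, $X(w)$ is irreducible if $w$ lies in no proper standard parabolic subgroup of the Weyl group. We check this on each factor. Fix a Borel subgroup $B$, and suppose that $w$ lies in the Weyl group of a parabolic $P\supset B$. The inverse image of $Z$ contains $(sBs^{-1},B)$ for every reflection $s$, so $sBs^{-1}\subset P$. The parabolics $s^{-1}Ps$ are conjugate and contain $B$, so they coincide. Thus $P$ contains all products of two reflections. These generate $\SO(\Omega)$, respectively $\mathrm{SL}(\Omega)$, so $P$ is the whole group.
\end{proof}

\section{Rapoport--Zink spaces of Hodge type}

\subsection{Flag varieties in affine Deligne--Lusztig varieties}\label{ss:hodge}
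\subsubsection{}
In this section $p$ is arbitrary, $(G,b,\mu)$ is any basic local Shimura datum, $\cG$ is a parahoric with $K=\cG(\Zb)$, and $\cG\hookrightarrow\GL(D)$ is a closed immersion over $\Z_p$. Let $\bX$ be a $p$-divisible group over $k$ with contravariant isocrystal $(\brD[1/p],b\sigma)$. Let $\RZ(\bX)$ be the formal scheme of $p$-divisible groups with a quasi-isogeny to $\bX$ \cite{RZ}. For a coset $x=gK$ put
\[
\fM_x=g\brD,\qquad\bD_x=b\sigma(g)\brD.
\]
A \emph{Rapoport--Zink space of Hodge type} is a closed formal subscheme $\cN\subset\RZ(\bX)$ whose $k$-points have as Dieudonn\'e modules exactly the $\bD_x$ with $x\in X(\mu,b)_K$. Nothing else about $\cN$ will be used. For such $x$ we have $p\fM_x\subset\bD_x\subset\fM_x$, and the Hodge filtration is $p\fM_x/p\bD_x$.

\subsubsection{}\label{sss:F}
Let $\cP$ be the parahoric group scheme over $\Zb$ of a $b\sigma$-stable facet, and let $H$ be the reductive quotient of $\cP_k$. Consider the cosets $gK$ with a given Kottwitz invariant such that $gKg^{-1}$ and $\cP(\Zb)$ contain a common Iwahori. A closed alcove is a fundamental domain for the kernel of the Kottwitz map, so these cosets form one $\cP(\Zb)$-orbit. It is the set of $k$-points of a partial flag variety $\cF$ of $H$.

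The map $b\sigma$ takes $\cF$ to another such variety, and admissible relative position is a closed condition. So $\cF(k)\cap X(\mu,b)_K$ is the set of points of a reduced closed subscheme $X\subset\cF$ as in Lemma \ref{lem:etale}. These subsets form a locally finite family in $\cN_\red$. Indeed, a quasi-compact open gives a bounded subset of $G(\Qb)/K$, and the $b\sigma$-stable facets are those of the locally finite building of the $\sigma$-centralizer of $b$.

\subsubsection{}
Put $\fp=\Lie\cP$ and let $x=gK\in\cF(k)$. Since $\cG\to\GL(D)$ is a closed immersion, $\fp\cap\End(\fM_x)=\fp\cap\Lie(g\cG g^{-1})$. By the root space decomposition, this is the Lie algebra of the parahoric $\cP(\Zb)\cap gKg^{-1}$. That parahoric is the dilatation of $\cP$ along the stabilizer of $x$ in $\cP_k$; see \cite[\S4.6]{BT}. Therefore
\[
\fp\cap\End(\fM_x)=\ker(\fp\to T_x\cF)\supset p\fp.
\]
So $\xi\mapsto p\xi$ induces an \emph{injection} $\tau_x:T_x\cF\to\End(\fM_x/p\fM_x)$.

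\subsection{The closed immersion}
\begin{theorem}\label{thm:immersion}
The inclusion $X(k)\subset\cN(k)$ comes from a closed immersion $X\to\cN$.
\end{theorem}
\begin{proof}
\emph{Construction of the morphism.} Fix $x_0=g_0K\in\cF(k)$. Let $\Spec R\subset X$ be an affine open over which the orbit map $\cP_k\to\cF$ of $x_0$ has a section $\bar g$. Let $R'$ be either $R^\infty$ or the ring of a smooth affine open of $\Spec R$. Choose a $p$-adically complete flat lift $\cR$ of $R'$ with a Frobenius lift $\sigma$, and lift $\bar g$ to $g\in\cP(\cR)$. Put
\[
\fM=gg_0(D\otimes\cR),\qquad\bD=b\sigma(gg_0)(D\otimes\cR).
\]
Each $k$-point $x$ of $R'$ lifts to a $\sigma$-equivariant map $\cR\to\Zb$, under which these modules specialize to $\fM_x$ and $\bD_x$. As $R'$ is reduced with dense closed points, it follows that $p\fM\subset\bD\subset\fM$. So $b\sigma$ gives $\bD$ a Frobenius and a Verschiebung.

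In the smooth case the trivial connection on $D\otimes\cR[1/p]$ preserves $\bD$. This is because $g^{-1}dg\in\fp\otimes\Omega_\cR$, while $\sigma^*\Omega_\cR$ maps into $p\Omega_\cR$ and $p\fp\subset\End(\fM_{x_0})$. The connection is integrable and topologically quasi-nilpotent.

The Dieudonn\'e functor is an equivalence over smooth $k$-algebras \cite[Theorem 4.1.1]{dJ}, and over perfect rings by the theorem of Gabber and Lau \cite{La}. So we obtain a $p$-divisible group over $R'$ with a quasi-isogeny to $\bX$. Its Hodge filtration is $p\fM/p\bD$. The resulting morphisms to $\RZ(\bX)$ have the required effect on $k$-points. They therefore glue to morphisms to $\cN_\red$ from the perfection of $X$ and from the smooth locus of $X$, and these two are compatible. By Lemma \ref{lem:torsion}(1) they come from a morphism $f:X\to\cN_\red$.

\emph{Tangent spaces.} The Dieudonn\'e crystal of the $p$-divisible group on $X$ gives a filtered vector bundle with connection on $X$, and hence Kodaira--Spencer maps
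\[
\KS_x:T_xX\to\Hom(p\fM_x/p\bD_x,\ \bD_x/p\fM_x)\subset\End(\fM_x/p\fM_x).
\]
The last inclusion uses the surjection $p:\fM_x/p\fM_x\to p\fM_x/p\bD_x$. We claim that $\KS_x=\tau_x$ on $T_xX$.

Let $x$ be a smooth point, and lift a tangent vector at $x$ to a derivation $\partial$ of $\cR$. Then $\xi=(\partial g)g^{-1}$ specializes to an element of $\fp$ representing the tangent vector. For $m\in\fM_{x_0}$ we have $\partial(pgm)=p\xi(gm)$, which is the claim at $x$.

Now take $R'=R^\infty$. Both $\KS_x$ and $\tau_x$ are the values at $x$ of elements of $\End(\fM/p\fM)\otimes_R\Omega_{R/k}$. For $\tau$, this element is the image of $\bar g^{-1}d\bar g$ under $\tau_{x_0}$, conjugated by $g$. Lemma \ref{lem:torsion}(2), applied to the entries of their difference, proves the claim at all points.

A tangent vector killed by $df$ gives a constant deformation, so it is killed by $\KS_x=\tau_x$ and is zero. Thus $f$ is proper and injective on points and tangent spaces. It is a closed immersion.
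\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By \cite[\S5]{GHN1} (see also \cite[\S2]{GHN2}), $X(\mu,b)_K$ is the union of the weak Bruhat--Tits strata, and each of them is a locally closed subset of one of the flag varieties $\cF$ of \S\ref{sss:F}. It lies in the corresponding $X$, which is a closed subscheme of both $\cF$ and $\cN$. This proves the first assertion.

By local finiteness, each irreducible component of $\cN_\red$ is one of some $X$. Decompose the set $Z$ of Lemma \ref{lem:etale} into orbit closures. This writes $X$ as a union of closures of generalized Deligne--Lusztig varieties. Each of these is locally \'etale over a Schubert variety, hence normal and Cohen--Macaulay.
\end{proof}

\section{Rapoport--Zink spaces for spinor similitudes}

\subsection{The Hodge embedding and special cycles}
\subsubsection{}
We return to the notation of \S2. Let $\cO=\Z_p[\varpi]$ and
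\[
\tL=\sum_{j\in\Z}\varpi^jL_j=\bigoplus_{j=0}^{e-1}\varpi^jL_j.
\]
Since $L_j^\vee=L_{e-1-j}$, this is a self-dual $\cO$-lattice. Let $q$ be the smallest power $p^{2a}$, $a\ge1$, with $e\mid q-1$. Then $E=\Q_q(\varpi)$ is tame and Galois over $\Q_p$. Let
\[
D=C(\tL)\otimes_{\Z_p}\Z_q,
\]
where $C(\tL)$ is the Clifford algebra. Both $\cG$ and $\tL$ act on $D$ by left multiplication. Evaluation at $1$ shows that each $\varpi^jL_j$ is a $\Z_p$-direct summand of $\End(D)$.

The group $\cG$ is the fixed point scheme of the Galois group in $\operatorname{Res}_{\cO_E/\Z_p}\GSpin(\tL_{\cO_E})$, and the Galois group acts on $D$. It follows from the proof of \cite[Theorem 6.1.1]{KPZ} that $\cG\hookrightarrow\GL(D)$ is a very good Hodge embedding. In particular the local model $\Mloc$ over $\Zb$ is a flat closed subscheme of a Grassmannian of $\brD$. For $r=1$ this is the embedding of \cite[Proposition 6.2]{HZ}, and the argument given there applies to every $r$. (We identify $D$ with its dual by the alternating form of \cite[\S6.1]{HZ}. This respects the action of $\tL$ and twists the conventions of \cite{HZ} by the automorphism $g\mapsto\eta(g)^{-1}g$.)

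\subsubsection{}\label{sss:local}
The construction of \cite[\S5]{HK}, together with \cite{Zh}, attaches to this embedding a Rapoport--Zink space of Hodge type $\cN$; see \cite[\S6.2]{HZ} and \cite{PR2}. Let $\cN^{(\ell)}$ be the open and closed part where $\kappa(g)=\ell$.

Let $y=gK\in\cN(k)$, with special chain $M_\bullet=g\bullet\brL_\bullet$. When working at $y$, we translate all lattices by $(b\sigma(g))^{-1}$. Then $\bD_y=\brD$, and with $\gamma=p(b\sigma(g))^{-1}g$ we have
\[
\Phi M_\bullet=\brL_\bullet,\qquad M_\bullet=\gamma\bullet\brL_\bullet,\qquad \Fil_y=\gamma\brD/p\brD.
\]
The Hodge filtration $\Fil_y$ is a point $x\in\Mloc(k)$. Let $(R,\fm)$ be the complete local ring of $\Mloc$ at $x$. Let $\hW(R)\subset W(R)$ be Zink's ring: the sum of $W(k)$ and the Witt vectors whose components lie in $\fm$ and tend to zero. We use the following result of Kisin--Pappas and Kisin--Pappas--Zhou (\cite[\S\S3.2, 4.2]{KP}, \cite{KPZ}; cf.\ \cite[Proposition 6.5]{HZ}).

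\begin{proposition}\label{prop:KP}
There are an isomorphism $\widehat\cO_{\cN,y}\cong R$ and an identification, lifting $\bD_y=\brD$, of the Dieudonn\'e display of the universal $p$-divisible group with $D\otimes\hW(R)$, such that:
\begin{enumerate}
\item the Hodge filtration $\Fil_R\subset D\otimes R$ is the tautological one;
\item the linearized Frobenius lies in $G(\hW(R)[1/p])$;
\item over $R/(\fm^2,p)$, the identification is the one given by the crystal structure.\qed
\end{enumerate}
\end{proposition}

\subsubsection{}
The elements of $\varpi^j\bV$ commute with $b\sigma$, so they are quasi-endomorphisms of $\bX$. This defines the cycles $\cZ_j(\mathbb L)$ of the introduction. A point $y$ lies on $\cZ_j(\mathbb L)$ if and only if $\mathbb L\subset\Phi M_j$, that is, $\mathbb L\subset M_j$. By \eqref{eq:adj}, it lies on $\cN(\Lambda)$ if and only if $M_\bullet$ is adjacent to $\Lambda$.

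From now on $\Xi$ is a non-empty finite set of pairs $(\Lambda,i)$, where $i$ is an index of $\Lambda$ and the lattices are totally ordered. Let $\cN^{(\ell)}(\Xi)$ be the intersection of the corresponding $\cN^{(\ell)}(\Lambda)$. The schemes $\cF_\Xi$ and $X_\Xi$ are those attached to the underlying set of lattices.

\begin{proposition}\label{prop:lower}
There are a connected component $X_\Xi^{(\ell)}$ of $X_\Xi$ and a closed immersion $X^{(\ell)}_\Xi\to\cN^{(\ell)}(\Xi)$ which is bijective on $k$-points.
\end{proposition}
\begin{proof}
Let $\cP$ be the parahoric stabilizing the lattices of $\Xi$. Its reductive quotient is a central extension of $H_\Xi$ by $\mathbb G_m$. By \S\ref{sss:building} and Lemma \ref{lem:nonsplit}, the chain $g\bullet\brL_\bullet$ is adjacent to all these lattices exactly when $gKg^{-1}$ and $\cP(\Zb)$ contain a common Iwahori. So the flag variety $\cF$ of \S\ref{sss:F} with Kottwitz invariant $\ell$ is a component of $\cF_\Xi$. Apply Proposition \ref{prop:DL} and Theorem \ref{thm:immersion}.
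\end{proof}

\subsection{Orthogonal local models}
Fix $y\in\cN^{(\ell)}(\Xi)(k)$ and use the conventions of \S\ref{sss:local}. Both $\brL_\bullet$ and $M_\bullet$ are adjacent to the lattices of $\Xi$, so one apartment contains all these lattices. Let $T\subset\cG_{\Zb}$ be the corresponding split torus. It fixes $x$, preserves each $\brLa$, and maps onto a maximal torus of $H_\Xi$.

Let $\cM_\Xi\subset\Mloc_k$ be the closed subscheme where the tautological filtration is stable under $\varpi^i\brLa$ and $\varpi^{e-i}\brLa^\vee$ for all $(\Lambda,i)\in\Xi$. It contains $x$.

\begin{proposition}\label{prop:LM}
\begin{enumerate}
\item The scheme $\Mloc_k$ is Frobenius split.
\item There is a $T_k$-equivariant closed immersion $\cM_\Xi\to\Sigma(\brL_\bullet)\subset\cF_\Xi$.
\end{enumerate}
\end{proposition}
\begin{proof}
The apartment gives a basis of $\brV$ whose Gram matrix has entries $0,1,p$, such that our lattices are spanned by $p$-power multiples of basis vectors \cite[\S3.2]{HZ}. Replace $p$ by a variable $u$, and $\varpi$ by $\pi=u^{1/e}$. We get objects $\ul L_j$, $\ul\Lambda$, $\ul\tL$, $\ul D$, $\ul\cG$ over $\Zb[u]$ which specialize to the original ones at $u=p$. Here $\ul\cG$ is the group scheme from which Pappas--Zhu construct $\Mloc$ (see \cite{PZ}, \cite{HPR}).

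Now pass to $k[[u]]$. By \cite[Theorems 9.1 and 9.3]{PZ}, $\Mloc_k$ is the reduced union of the admissible Schubert varieties in the affine flag variety of $\ul\cG$. Its embedding in the Grassmannian is $g\mapsto g\ul D/u\ul D$. Indeed, the same formula with $u-p$ in place of $u$ defines a morphism on $\Mloc$, which is the given one on the generic fiber.

The scheme $\Mloc_k$ lies in the closed sub-ind-scheme $\Fl$ on which $\eta(g)$ is $u$ times an invertible power series. This is a partial affine flag variety of the spin group, which is tame and simply connected. So each Schubert variety in $\Fl$ is Frobenius split compatibly with its Schubert subvarieties (\cite[Theorem 8.4 and \S9]{PR1}, \cite[Theorem 4.1]{FHLR}). This gives (1). It also shows that the intersection of two reduced finite unions of Schubert varieties is reduced. We use Schubert varieties for an Iwahori which stabilizes all $\ul L_j$ and $\ul\Lambda$.

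Let $Y\subset\Fl$ be cut out by the conditions
\[
\ul\Lambda\subset g\bullet\ul L_i,\qquad\ul\Lambda^\vee\subset g\bullet\ul L_{e-i}\qquad((\Lambda,i)\in\Xi).
\]
Since $\pi^j\ul L_j$ is a direct summand of $\End(\ul D)$, an element $\pi^jv$ preserves $g\ul D$ if and only if $v\in g\bullet\ul L_j$. This holds over any $k$-algebra, so $\cM_\Xi=\Mloc_k\cap Y$ as schemes.

Using our basis to identify the graded pieces in the two characteristics, $g\mapsto g\bullet\ul L_\bullet$ defines a $T_k$-equivariant map $Y\to\cF_\Xi$. We claim that it is a monomorphism. Let $A$ be a $k$-algebra. The map $\GSpin(\ul\tL)\to\SO(\ul\tL)\times\mathbb G_m$ is finite \'etale, and a section of a finite \'etale $A[[\pi]]$-scheme over $A((\pi))$ extends to $A[[\pi]]$. So an element which fixes the chain and has unit similitude lies in $\ul\cG(A[[u]])$, proving the claim.

The scheme $Y_\red$ is a finite union of Schubert varieties, so it is projective and $Y_\red\to\cF_\Xi$ is a closed immersion. Its image is $H_\Xi$-stable, hence a union of connected components. The monomorphism from $Y$ to this union has a section, so $Y=Y_\red$. Therefore $\cM_\Xi$ is a reduced closed subscheme of $\cF_\Xi$. Closeness depends only on the relative position in the Iwahori Weyl group, so $\cM_\Xi(k)\subset\Sigma(\brL_\bullet)(k)$ by Proposition \ref{prop:adm}.
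\end{proof}

\subsection{De Rham realizations of special endomorphisms}
\begin{proposition}\label{prop:dR}
Let $v\in\bV$, and let $A$ be a non-zero quotient of $R/p$ over which $\varpi^jv$ lifts to an endomorphism. Then this endomorphism acts on $D\otimes A$ by an element of $\varpi^jL_j\otimes A$.
\end{proposition}
\begin{proof}
Put $S=R/p$ and $A=S/\fa$. We may assume that $A$ is Artinian. By Proposition \ref{prop:LM}(1), $S$ is Frobenius split. So $\hW(S)$ has no $p$-torsion, and for every ideal $\fc\subset S$,
\begin{equation}\label{eq:Fclosed}
s^p\in\fc^{[p]}\ \Longrightarrow\ s\in\fc.
\end{equation}

Choose a basis of the display over $S$ adapted to a normal decomposition. The linearized Frobenius is $\mathsf F=\Psi\cdot\mathrm{diag}(1,p)$ with $\Psi$ invertible. Write $\mathsf V$ for the Verschiebung of $\hW(S)$. For a block matrix $\alpha$ of the following form, put
\[
\alpha=\begin{pmatrix}\alpha_1&\mathsf V\alpha_2\\ \alpha_3&\alpha_4\end{pmatrix},\qquad
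\varphi(\alpha)=\Psi\begin{pmatrix}\sigma\alpha_1&\alpha_2\\ p\,\sigma\alpha_3&\sigma\alpha_4\end{pmatrix}\Psi^{-1}.
\]
The endomorphisms of the display over $A$ are the matrices of this form over $\hW(A)$ fixed by $\varphi$. Lift ours to such a matrix $\alpha$ over $\hW(S)$.

Let $N=\End(D)/\varpi^jL_j$, a free $\Z_p$-module, and fix a basis of it. The operator $\beta\mapsto p\,\mathsf F\beta\mathsf F^{-1}$ is integral. By Proposition \ref{prop:KP}(2) it preserves $\varpi^jL_j\otimes\hW(S)$, so it induces an endomorphism $C$ of $N\otimes\hW(S)$. Let $\delta$ and $z$ be the images of $\alpha$ and $\varphi(\alpha)$ in $N\otimes\hW(S)$. Then
\begin{equation}\label{eq:fixed}
pz=C\sigma(\delta),\qquad z\equiv\delta\bmod W(\fa).
\end{equation}
Write $\delta_m,z_m,C_m$ for the Witt components, taken entrywise; powers below are also entrywise. The entries of $\delta_m$ lie in $\fm$, because over $k$ the endomorphism lies in $\varpi^j\brL_j$. They tend to zero, so they lie in $\fa$ for large $m$.

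Let $\fb$ be the ideal generated by $\fa$ and the entries of all $\delta_m$, and let $\fc=\fa+\fm\fb$. The components $\delta_m^p$ of $\sigma(\delta)$ lie in $\fb^{[p]}$, whose square is contained in $\fc^{[p]}$. On Witt vectors with components in a square-zero ideal, addition is componentwise, and a Witt vector $c$ multiplies the $m$-th component by $c_0^{p^m}$. Also $(pz)_{m+1}=z_m^p$. So \eqref{eq:fixed} gives
\[
z_m^p\equiv C_0^{p^{m+1}}\delta_{m+1}^p=\big(C_0^{p^m}\delta_{m+1}\big)^p\bmod\fc^{[p]}.
\]
By \eqref{eq:Fclosed}, $\delta_m\equiv z_m\equiv C_0^{p^m}\delta_{m+1}\bmod\fc$. By descending induction, all $\delta_m$ vanish modulo $\fc$. Thus $\fb=\fa+\fm\fb$, and $\fb=\fa$ by Nakayama's lemma. In particular $\delta_0$ vanishes in $N\otimes A$.
\end{proof}

\section{The Bruhat--Tits stratification}

We keep $\Xi$, $y$, $x$ and $R$ as above. Let $A=R/\fa$ be the complete local ring of $\cN^{(\ell)}(\Xi)$ at $y$, and put $B=A/p$. Let $I\subset R$ be the ideal of $\cM_\Xi$; it contains $p$.

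\subsection{The special fiber of a special cycle}
\subsubsection{}\label{sss:iota}
Let $(\Lambda,i)\in\Xi$. By Proposition \ref{prop:dR}, the de Rham realizations of $\varpi^i\Lambda$ and $\varpi^{e-i}\Lambda^\vee$ define $B$-linear maps
\[
\iota:\brLa\otimes B\to\brL_i\otimes B,\qquad\iota':\brLa^\vee\otimes B\to\brL_{e-i}\otimes B.
\]
By Proposition \ref{prop:KP}(3), they are congruent modulo $\fm^2$ to the maps induced by the inclusions. For $v\in\Lambda$ and $v'\in\Lambda^\vee$ we have
\begin{equation}\label{eq:cliff}
(\varpi^iv)(\varpi^{e-i}v')+(\varpi^{e-i}v')(\varpi^iv)=p(v,v').
\end{equation}
Put $\gr_j=\brL_j/\brL_{j-1}$. The form $p(\ ,\ )$ pairs $\gr_i$ perfectly with $\gr_{e-i}$. Let $U\subset\gr_i\otimes B$ and $U'\subset\gr_{e-i}\otimes B$ be the images of $\iota$ and $\iota'$.

By \eqref{eq:cliff}, $U$ and $U'$ are orthogonal. Modulo $\fm$ they span $\brLa/\brL_{i-1}$ and $\brLa^\vee/\brL_{e-i-1}$, which are annihilators of each other. So they contain direct summands of complementary ranks. It follows that $U$ and $U'$ are themselves direct summands, each the annihilator of the other. By Nakayama's lemma, the image of $\iota$ is the full inverse image of $U$ in $\brL_i\otimes B$, and likewise for $\iota'$. In particular these images are direct summands.

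\begin{proposition}\label{prop:modp}
The surjection $B\to\widehat\cO_{X_\Xi,y}$ is an isomorphism. Moreover there is a $\Zb$-automorphism $\theta$ of $R$ with $\theta(I)=\fa+(p)$.
\end{proposition}
\begin{proof}
The summands $U$ attached to lattices with the same index are nested. If $i=0$, then $U'$ is isotropic, because $p\Lambda^\vee\subset\Lambda$. If $i=r$, then $U$ is isotropic, because $\Lambda\subset\Lambda^\vee$. So all these summands together form a $B$-point, constant modulo $\fm^2$, of a partial flag variety of
\[
\SO(\gr_0)\times\prod_{0<j<r}\GL(\gr_j)\times\SO(\gr_r).
\]
The group $\cG_k$ maps smoothly onto this group. Hence some $g\in\cG(B)$ with $g\equiv1\bmod\fm^2$ carries this point to the constant one. It then carries the images of $\iota$ and $\iota'$ to the images of $\brLa\otimes B$ and $\brLa^\vee\otimes B$ under the inclusions.

Lift $g$ to $\cG(R)$, keeping $g\equiv1\bmod\fm^2$. The point $g\Fil_R\in\Mloc(R)$ defines an endomorphism $\theta$ of $R$. It is the identity modulo $\fm^2$, hence an automorphism. Endomorphisms of a $p$-divisible group preserve its Hodge filtration, so $g\Fil_B\in\cM_\Xi(B)$. That is, $\theta(I)\subset\fa+(p)$. With Propositions \ref{prop:LM} and \ref{prop:lower} we get surjections
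\[
\widehat\cO_{\Sigma(\brL_\bullet),x}\longrightarrow R/I\xrightarrow{\ \theta\ }B\longrightarrow\widehat\cO_{X_\Xi,y}.
\]
Recall that $\brL_\bullet=\Phi M_\bullet$. By Proposition \ref{prop:DL}, the first ring is a normal domain and has the same dimension as the last. So all three maps are isomorphisms.
\end{proof}

\subsection{Special cycles lie in the special fiber}
\begin{proposition}\label{prop:p}
We have $p=0$ in $A$.
\end{proposition}
\begin{proof}
\emph{Case 1: $M_j\subset\brL_{j+e-1}$ for all $j$.} This says that $\varpi^{e-1}(\gamma\bullet\tL_{\breve\cO})\subset\tL_{\breve\cO}$.

We first show that $p\in\fm^2$. Otherwise $R$ surjects onto $\Zb/p^2$. The tautological filtration is $\varpi$-stable by flatness of $\Mloc$, so $\Fil_y$ lifts to an $\breve\cO$-module which is free over $\Zb/p^2$. On this module the kernel of $p$ equals the image of $p$, so it is free over $\breve\cO/p^2$. Hence $\Fil_y=\gamma\brD/p\brD$ is free over $\breve\cO/p$, and the elementary divisors of $\gamma$ on $\brD$ over $\breve\cO$ are $1$ and $p$.

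By the Cartan decomposition, $\gamma$ lies in the $\GSpin(\tL)(\breve\cO)$-double coset of $\nu(\varpi)$ for a cocharacter $\nu$. Let $\pm a_1,\dots,\pm a_d$ be the non-zero weights of $\nu$ on $V$, with multiplicity and with all $a_m>0$. Its weights on the Clifford algebra are the numbers $c+\frac12\sum\pm a_m$, for a constant $c$. These take just the two values $0$ and $e$, so $d=1$ and $a_1=e$. This contradicts the hypothesis of Case 1.

Next we show that $p\in\fm I$. The weights of $T$ on the cotangent space of $\cF_\Xi$ at a fixed point lie in an open half-space. By Proposition \ref{prop:LM}(2), some cocharacter of $T$ therefore has positive weights on $\fm/(\fm^2+I)$. It defines a grading of each $R/\fm^N$, for which $\fm$ and $I$ are homogeneous and $p$ has degree zero. In this ring $\fm=I+\fm_{>0}$, so $\fm^2=\fm I+(\fm_{>0})^2$. Taking parts of degree zero gives $p\in\fm I+\fm^N$. As $N$ is arbitrary, $p\in\fm I$.

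Applying $\theta$, we obtain $p\in\fm\fa+\fm p$. Hence $p\in\fa$.

\emph{Case 2: $M_j\not\subset\brL_{j+e-1}$ for some $j$.} Take $(\Lambda,i)\in\Xi$. For $-i<j<e-i$ we have $M_j\subset\brLa^\vee\subset\brL_{j+e-1}$ by \eqref{eq:adj}. By periodicity, the inclusion must fail for $j=e-i$. That is, $M_{e-i}\not\subset p^{-1}\brL_i^\vee$. Choose $m\in M_{e-i}$ and $l\in\brL_i$ with $(m,l)\notin p^{-1}\Zb$. Then $pm\in\brLa^\vee$ and $pl\in\brLa$, so $(pm,pl)$ is a unit.

The element $pl$ is killed by $\iota\otimes k$, and the image of $\iota$ is a direct summand by \S\ref{sss:iota}. So there is $z\in\brLa\otimes A$, congruent to $pl$ modulo $\fm$, whose reduction modulo $p$ is killed by $\iota$. Extend the de Rham realization over $A$ linearly, and let $\xi$ and $\zeta$ be the endomorphisms of the non-zero free module $\Fil_A$ induced by $\varpi^{e-i}pm$ and $\varpi^iz$.

The entries of $\zeta$ lie in $pA$. The element $\varpi^{e-i}m$ preserves $\gamma\brD$, so $\varpi^{e-i}pm$ kills $\Fil_y$, and the entries of $\xi$ lie in $\fm A$. By \eqref{eq:cliff}, $\xi\zeta+\zeta\xi$ is $p$ times the unit $(pm,z)$. So $p\in\fm pA$, and $p=0$ in $A$.
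\end{proof}

\begin{theorem}\label{thm:iso}
The closed immersion $X_\Xi^{(\ell)}\to\cN^{(\ell)}(\Xi)$ is an isomorphism.
\end{theorem}
\begin{proof}
It is bijective on closed points. By Propositions \ref{prop:modp} and \ref{prop:p}, it induces isomorphisms on their complete local rings.
\end{proof}

\subsection{Proof of the main theorem}
We now prove Theorem \ref{thm:main}. Part (1) follows from Theorem \ref{thm:iso} and Proposition \ref{prop:DL}; the index plays no role because it does not affect the $k$-points. Part (2) is Proposition \ref{prop:crucial}.

\subsubsection{Intersections}
Take finitely many pairs $(\Lambda,i)$ whose cycles have a common point, with chain $M_\bullet$. Fix an index $i$ which occurs, and let $\Lambda^+$ and $\Lambda^-$ be the sum and the intersection of the lattices with this index. Their cycles intersect in
\[
\cZ_i(\Lambda^+)\cap\cZ_{e-i}((\Lambda^-)^\vee).
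\]
This equals $\cN(\Lambda^+)$ if $i=0$, equals $\cN(\Lambda^-)$ if $i=r$, and equals $\cN(\Lambda^+)\cap\cN(\Lambda^-)$ otherwise. In each case the lattices used lie between two vertex lattices and satisfy \eqref{eq:adj}, so they are vertex lattices with index $i$. Lattices with different indices are separated by some $M_j$, hence comparable. So the whole intersection has the form $\cN^{(\ell)}(\Xi)$. Part (3) follows from Theorem \ref{thm:iso} and Proposition \ref{prop:DL}.

\subsubsection{Irreducible components}
By (2) and local finiteness, each irreducible component of $\cN^{(\ell)}_\red$ is one of the $\cN^{(\ell)}(\Lambda)$. Suppose that $\cN^{(\ell)}(\Lambda)\subset\cN^{(\ell)}(\Lambda')$, with $\Lambda$ of type $t$. We claim that
\begin{equation}\label{eq:incl}
t>h_{r-1}\ \Longrightarrow\ \Lambda'\subset\Lambda,\qquad t<h_0\ \Longrightarrow\ \Lambda\subset\Lambda'.
\end{equation}
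We prove the first implication; the second is the same argument in $\Lambda/p\Lambda^\vee$. Let $j$ be minimal with $h_j<t$, and put $F=M_j/\brLa$ for a general point $M_\bullet$ of $\cN^{(\ell)}(\Lambda)$. By Lemma \ref{lem:etale} and the proof of Proposition \ref{prop:DL}, $F+\Phi F$ is not isotropic. So $M_j\not\subset\brLa'$, and therefore $\brLa'\subset M_j$.

It remains to see that $F$ contains no rational line. Otherwise, by irreducibility, one rational isotropic line lies in $F$ at every point, and then so do its translates under $\SO(\Lambda^\vee/\Lambda)(\mathbb F_p)$. If $t\ge3$, these translates are not mutually orthogonal. If $t=2$, then $h_j=0$ and there is no such line, by Lemma \ref{lem:nonsplit}. This proves \eqref{eq:incl}.

If $t$ satisfies \eqref{eq:star}, then \eqref{eq:incl} forces $\Lambda'=\Lambda$, except possibly when $t_{\min}=t_{\max}$. In that case $\bV$ is anisotropic and has only one vertex lattice. So the lattices satisfying \eqref{eq:star} give distinct irreducible components.

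Suppose that $t$ does not satisfy \eqref{eq:star}. If $t_{\min}<t\le h_{r-1}$, choose $\Lambda'\supset\Lambda$ of type $t_{\min}$. If $h_0\le t<t_{\max}$, choose $\Lambda'\subset\Lambda$ of type $t_{\max}$. In both cases $\Lambda'$ satisfies \eqref{eq:star}, and every chain adjacent to $\Lambda$ is adjacent to $\Lambda'$. So there are no further components, and (4) is proved.\qed

\end{document}
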